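\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\e{\varepsilon}
\def\wJ{\widetilde{J}}

\begin{document}

\title{Stochastic wave equation with L\'evy white noise:\\ a proof by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Balan's theorem on the stochastic wave equation in
dimension $d\leq 2$, with a Lipschitz coefficient and a L\'evy white noise whose variance may
be infinite. The solution is the fixed point of one contraction, for a norm whose random
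weight discounts the large jumps in the backward light cone. No truncated equations have to be
solved or patched together. The estimate behind the contraction also shows that the solution
has a continuous modification in the local Sobolev space of any order $r<1-d/2$, which
strengthens the path regularity part of the theorem.
\end{abstract}

\noindent {\em MSC 2020:} Primary 60H15; Secondary 60G60, 60G51

\vspace{1mm}

\noindent {\em Keywords:} stochastic wave equation, L\'evy white noise, weighted norms, path regularity

\section{Introduction}

In the random field theory of Walsh \cite{walsh86} and Dalang \cite{dalang99}, a stochastic
partial differential equation with Lipschitz coefficients is solved by iteration in a space of
fields with bounded moments. The method extends to L\'evy noise with enough moments
\cite{bie98}, but not directly to a heavy-tailed noise such as the $\alpha$-stable one. The
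purpose of this article is to show that for the wave equation, a change of norm is enough to
make it work.

Let $(\Omega,\cF,(\cF_t)_{t\geq 0},\bP)$ satisfy the usual conditions, and let $\nu$ be a
measure on $\bR\setminus\{0\}$ which integrates $z^2\wedge 1$. Let $J$ be a Poisson random
measure on $\bR_+\times\bR^d\times\bR$ relative to $(\cF_t)$, with intensity
$m=dt\,dx\,\nu(dz)$, and put $\wJ=J-m$. For $b\in\bR$, the {\em L\'evy white noise} is
\begin{equation}
\label{def-L}
L(dt,dx)=b\,dt\,dx+\int_{\{|z|\leq 1\}}z\,\wJ(dt,dx,dz)+\int_{\{|z|>1\}}z\,J(dt,dx,dz).
\end{equation}
For $d\in\{1,2\}$ and a function $\sigma$ with Lipschitz constant $\ell$, we consider
\begin{equation}
\label{wave-eq}
\begin{cases}
\partial_t^2u(t,x)=\Delta u(t,x)+\sigma(u(t,x))\dot L(t,x), & t>0,\ x\in\bR^d,\\
u(0,x)=u_0(x),\quad \partial_tu(0,x)=v_0(x), & x\in\bR^d.
\end{cases}
\end{equation}
By a {\bf solution} we mean a predictable random field $u$ such that for every $(t,x)$,
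\[
u(t,x)=w(t,x)+\int_0^t\int_{\bR^d}G_{t-s}(x-y)\sigma(u(s,y))L(ds,dy)\quad\mbox{a.s.}
\]
The integral is recalled in Appendix \ref{app-int}. Here
$w(t,\cdot)=G_t*v_0+\partial_t(G_t*u_0)$, and
\[
G_t(x)=\frac12 1_{\{|x|<t\}}\quad(d=1),\qquad
G_t(x)=\frac{1_{\{|x|<t\}}}{2\pi\sqrt{t^2-|x|^2}}\quad(d=2).
\]
In particular, $G_t=0$ for $t\leq 0$. The initial data are deterministic and as in \cite{B23}:
\begin{itemize}
\item if $d=1$, both are bounded, $u_0$ is continuous and $v_0$ is measurable;
\item if $d=2$, $u_0$ is of class $C^1$, and $u_0,\nabla u_0,v_0$ belong to $L^{q_0}(\bR^2)$
for some $q_0\in(2,\infty]$.
\end{itemize}

Balan \cite{B23} proved that \eqref{wave-eq} has a solution if
\begin{equation}
\label{pq}
\gamma_1:=\int_{\{|z|\leq 1\}}|z|^p\nu(dz)<\infty\quad\mbox{and}\quad
\gamma_2:=\int_{\{|z|>1\}}|z|^q\nu(dz)<\infty
\end{equation}
for some $0<q\leq p\leq 2$, with $p<2$ if $d=2$, and with a condition on $b$ if $p<1$. This
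solution has locally bounded $p$-th moments up to stopping times $\tau_N\uparrow\infty$.
Building on \cite{CDH19}, she also obtained a c\`adl\`ag modification in $H^r_{\rm loc}(\bR^d)$,
for $r<-1$ if $d=2$, and for $r<1/4$ if $d=1$ (under further conditions on the initial data).

Her construction follows the one of Chong \cite{chong17} for the heat equation. One deletes the
jumps larger than $N(1+|x|^\eta)$, solves the resulting equation for each $N$, and patches the
solutions. The Picard iterates are controlled by the estimates of \cite{BNZ} for convolutions
of powers of $G$. The simplest proof known to us, and the work closest to ours, is due to
Jim\'enez \cite{J24}. He noticed that the support of $G$ makes the convolution estimates
unnecessary. He also proved uniqueness, allowed more general initial data, and removed the
condition on the large jumps by a second construction. His argument retains the truncated
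equations and the patching. Under \eqref{pq}, it relies on Chong's moment lemma and on bounds
for $n$-fold iterated integrals, with separate cases $p<1$ and $p\geq 1$. For $\sigma(u)=u$ and
symmetric stable noise, a construction by series expansions is given in \cite{BJ24}.

Our first aim is to solve \eqref{wave-eq} in one step, on all of $\bR_+\times\bR^d$. Let
$\Pi(t,x)$ be the product of the sizes of the large jumps in the backward light cone of
$(t,x)$. We show that for large $\lambda$, the Picard map is a contraction for the norm
\[
\sup_{t,x}\ e^{-\lambda t}\,\big\|\Pi(t,x)^{q/p-1}u(t,x)\big\|_{p}.
\]
The reason is that every large jump which acts on $u(t,x)$ is a factor of $\Pi(t,x)$, but not
of the value of $\Pi$ at the point where the jump occurs. So the weight reduces its size from
$|z|$ to $|z|^{q/p}$, which has a $p$-th moment. The argument is the same in both dimensions,
and $q=0$ covers arbitrary large jumps. For $q>0$, it also bounds $\bE|u(t,x)|^q$ uniformly in
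$x$, with no stopping. The use of two exponents comes from \cite{chong17} and the use of the
light cone from \cite{J24}. The factor $e^{-\lambda t}$ is Bielecki's device \cite{bielecki},
and norms with random weights are familiar for backward equations \cite{EH97}. We have not seen
the weight $\Pi$ used before.

Our second aim is to deduce the path regularity from the same estimate. We obtain continuous
paths, for $r<1/2$ if $d=1$ and for $r<0$ if $d=2$. For this we take the wave group out of the
stochastic convolution, which is a classical idea (see \cite{HS01,PZ07}).

Section \ref{sec-exist} contains the existence proof and Section \ref{sec-path} the path
regularity. The appendices collect the standard facts on Poisson integrals that we need. No
result of \cite{B23,chong17,CDH19,J24} is used. We write $\|\cdot\|_p$ for the norm of
$L^p(\Omega)$, and $\|f\|_*=\|f\|_{L^1}+\|f\|_{L^p}$ for a deterministic function $f$ of time
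and space.

\section{Existence of solution}
\label{sec-exist}

The following hypothesis is in force in the rest of the article.

\medskip

{\bf Assumption A.} Condition \eqref{pq} holds for some $p\in[1,2]$ and $q\in[0,p]$, with $p<2$
if $d=2$.

\begin{remark}
\label{rem-A}
This covers all the cases of \cite{B23}. If \eqref{pq} holds with $p<1$, then it holds with
$p=1$, and a bound on first moments implies a bound on $p$-th moments; no condition on $b$ is
needed. If $d=1$, one can always take $p=2$. For $q=0$, the second condition in \eqref{pq}
always holds.
\end{remark}

Up to constant factors, $\int G_t^p(x)dx$ equals $t$ if $d=1$, and $t^{2-p}$ if $d=2$. Hence,
by dominated convergence, the function $g_\lambda(t,x)=e^{-\lambda t}G_t(x)$ on
$\bR\times\bR^d$ satisfies
\begin{equation}
\label{g}
\|g_\lambda\|_*<\infty\quad\mbox{for all $\lambda>0$},\qquad
\lim_{\lambda\to\infty}\|g_\lambda\|_*=0.
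\end{equation}
The function $w$ is continuous (Lemma 4.2 of \cite{DQ11}), and
\begin{equation}
\label{w}
|w(t,x)|\leq C(1+t).
\end{equation}
For $d=1$, this bound is clear from d'Alembert's formula. For $d=2$, differentiating
$(G_t*u_0)(x)=t\int G_1(y)u_0(x-ty)dy$ gives
$|w(t,\cdot)|\leq\sup|u_0|+G_t*(|v_0|+|\nabla u_0|)$. The first term is finite by Morrey's
inequality, and the second is at most $Ct^{1-2/q_0}$ by H\"older's inequality.

\medskip

We now define the weight. Let $(T_i,X_i,Z_i)$ be the atoms of $J$ with $|Z_i|>1$, which we call
the {\em large jumps}. Almost surely, each bounded region of space-time contains finitely many
of them. Put
\begin{gather*}
\cC(t,x)=\{(s,y)\in\bR_+\times\bR^d;\ s+|x-y|<t\},\\
\Pi(t,x)=\prod_{(T_i,X_i)\in\cC(t,x)}|Z_i|,\qquad \rho(t,x)=\Pi(t,x)^{q/p-1}\in(0,1].
\end{gather*}
The field $\rho$ is left-continuous in $t$, and $\cF_t\otimes\cB(\bR^d)$-measurable for fixed
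$t$, so it is predictable. If $(s,y)\in\cC(t,x)$, then $\cC(s,y)$ is a subset of $\cC(t,x)$
which does not contain $(s,y)$. Therefore, for all points $(s,y)$ and $(T_i,X_i)$ in
$\cC(t,x)$,
\begin{equation}
\label{key}
\rho(t,x)\leq\rho(s,y)\qquad\mbox{and}\qquad\rho(t,x)|Z_i|\leq\rho(T_i,X_i)|Z_i|^{q/p}.
\end{equation}

The next lemma is our main estimate. Only real-valued integrands occur in this section; the
Hilbert space case is for Section \ref{sec-path}.

\begin{lemma}
\label{lem-main}
Let $H$ be a predictable field with values in a separable Hilbert space, which vanishes outside
$\cC(t,x)$. Suppose that $h(s,y)=\big\|\rho(s,y)|H(s,y)|\big\|_p$ satisfies $\|h\|_*<\infty$.
Then
\begin{equation}
\label{main}
\Big\|\rho(t,x)\sup_{a\geq 0}\Big|\int_0^a\!\int_{\bR^d}H\,dL\Big|\Big\|_p\leq K\|h\|_*,
\end{equation}
where $K$ depends only on $b,p,\gamma_1,\gamma_2$. Moreover, for any Borel set
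$A\subset[-1,1]$,
\begin{equation}
\label{small}
\Big\|\rho(t,x)\sup_{a\geq 0}\Big|\int_0^a\!\int_{\bR^d}\int_AHz\,d\wJ\Big|\Big\|_p
\leq c_p\Big(\int_A|z|^p\nu(dz)\Big)^{1/p}\|h\|_{L^p}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{key}, $\big\|\rho(t,x)|H(s,y)|\big\|_p\leq h(s,y)$. Since $\rho(t,x)>0$, it follows
that $\int|H|^pdsdy<\infty$ a.s., so the integrals exist. We take the three terms of
\eqref{def-L} in turn.

{\em Drift.} By Minkowski's inequality, this term contributes at most $|b|\,\|h\|_{L^1}$.

{\em Small jumps.} Enlarge the filtration by revealing all the large jumps at time $0$. For
each $s$, the $\sigma$-field $\cF_s$, the small jumps after $s$ and the large jumps after $s$
are independent. So the restriction of $J$ to $\{|z|\leq 1\}$ is still a Poisson random measure
relative to the new filtration. The integral in \eqref{small} does not change, being the limit
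in probability of the pathwise integrals over $A\cap\{|z|>\e\}$. Now $\rho(t,x)$ is known at
time $0$ and can be moved inside the integral. The maximal inequality \eqref{max} gives
\eqref{small}, so this term contributes at most $c_p\gamma_1^{1/p}\|h\|_{L^p}$.

{\em Large jumps.} We work in the original filtration. The function
$\Phi(s,y,z)=\rho(s,y)|H(s,y)|\,|z|^{q/p}1_{\{|z|>1\}}$ is predictable, and by \eqref{key},
\[
\rho(t,x)\sum_i|H(T_i,X_i)|\,|Z_i|\leq\int\Phi\,dJ=\int\Phi\,d\wJ+\int\Phi\,dm.
\]
By \eqref{max}, the first term on the right has $L^p(\Omega)$-norm at most
$c_p\gamma_2^{1/p}\|h\|_{L^p}$. The second has norm at most $\gamma_2\|h\|_{L^1}$, by
Minkowski's inequality and the bound $|z|^{q/p}\leq|z|^q$ for $|z|>1$.
\end{proof}

For $\lambda>0$, let $\cX_\lambda$ be the space of real predictable fields $H$ such that
\[
\|H\|_{(\lambda)}:=\sup_{t\geq 0,\,x\in\bR^d}e^{-\lambda t}\|\rho(t,x)H(t,x)\|_p<\infty.
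\]
We identify fields which are {\em modifications} of each other, that is, which agree a.s.\ at
every $(t,x)$. Then $\cX_\lambda$ is a Banach space. Indeed, if
$\sum_n\|H_n\|_{(\lambda)}<\infty$, then $\sum_nH_n(t,x)$ converges a.s.\ at every $(t,x)$. Its
sum, set to $0$ where the series diverges, is predictable and is the limit in $\cX_\lambda$ of
the partial sums. Define
\[
\cG H(t,x)=\int_0^t\int_{\bR^d}G_{t-s}(x-y)H(s,y)L(ds,dy).
\]

\begin{lemma}
\label{lem-op}
If $H\in\cX_\lambda$, then $\cG H$ has a predictable modification, and
\[
\|\cG H\|_{(\lambda)}\leq K\|g_\lambda\|_*\|H\|_{(\lambda)}.
\]
\end{lemma}

\begin{proof}
Let $f_{t,x}(s,y)=g_\lambda(t-s,x-y)$, so that
$e^{-\lambda t}\cG H(t,x)=\int f_{t,x}\,e^{-\lambda s}H\,dL$. The bound follows from
\eqref{main}. For $(t,x)$ and $(t',x')$ in $\cC(R,0)$, the same inequality gives
\[
\big\|\rho(R,0)\big(e^{-\lambda t}\cG H(t,x)-e^{-\lambda t'}\cG H(t',x')\big)\big\|_p
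\leq K\|f_{t,x}-f_{t',x'}\|_*\|H\|_{(\lambda)}.
\]
Since translations are continuous in $L^1$ and $L^p$, the adapted field $\cG H$ is continuous
in probability. Hence it has a predictable modification (see Appendix \ref{app-int}).
\end{proof}

By Remark \ref{rem-A}, the following result contains the existence theorem of \cite{B23}
(Theorem 2.7 there).

\begin{theorem}
\label{exist-th}
Under Assumption A, equation \eqref{wave-eq} has a solution $u$, and there are stopping times
$\tau_N\uparrow\infty$ a.s.\ such that
\begin{equation}
\label{stop}
\sup_{t\leq T}\sup_{|x|\leq R}\bE\big[|u(t,x)|^p1_{\{t\leq\tau_N\}}\big]<\infty
\quad\mbox{for all $T,R>0$ and $N\geq 1$}.
\end{equation}
Any solution which satisfies \eqref{stop} for some such sequence is a modification of $u$.
Moreover, $\sup_{t\leq T}\sup_{x\in\bR^d}\bE|u(t,x)|^q<\infty$ for all $T>0$.
\end{theorem}

\begin{proof}
{\em Step 1. Existence.} By \eqref{g}, we can fix $\lambda$ with
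$\ell K\|g_\lambda\|_*\leq 1/2$. Since $\rho\leq 1$, the space $\cX_\lambda$ contains the
constants and, by \eqref{w}, the function $w$. By Lemma \ref{lem-op},
$H\mapsto w+\cG\sigma(H)$ is a contraction of $\cX_\lambda$. Its fixed point $u$ is a solution.

\medskip

{\em Step 2. The stopping times.} For $k\geq 1$, let
$P_k(t)=\prod_{T_i\leq t,\,|X_i|\leq k}|Z_i|$. This process is finite, adapted, non-decreasing
and right-continuous. Choose $a_k\geq 1$ with $\bP(P_k(k)>a_k)\leq 2^{-k}$, and let
\[
\tau_N=\inf_{k\geq N}\ \inf\{t\geq 0;\ P_k(t)>a_k\}.
\]
These stopping times increase with $N$, and $\bP(\tau_N<N)\leq 2^{1-N}$. So
$\tau_N\uparrow\infty$ a.s. Fix $k\geq\max(N,T+R)$. If $t\leq T\wedge\tau_N$ and $|x|\leq R$,
then $\Pi(t,x)\leq P_k(t-)\leq a_k$. Hence the supremum in \eqref{stop} is at most
$a_k^{p-q}e^{\lambda pT}\|u\|_{(\lambda)}^p$.

This completes the proof of the statement of \cite{B23}. Two more steps give the additional
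claims.

\medskip

{\em Step 3. Uniqueness.} Let $u'$ be a solution which satisfies \eqref{stop} with stopping
times $\tau_N'$. Let $\chi(t,x)$ be the indicator of
$\{(t,x)\in\cC(R,0),\ t\leq\tau_n\wedge\tau'_N\}$. Then $D=\chi(u-u')$ belongs to
$\cX_\lambda$. Since the cones are nested and the integral commutes with stopping,
\[
D=\chi\,\cG\big(\chi(\sigma(u)-\sigma(u'))\big).
\]
By Lemma \ref{lem-op}, $\|D\|_{(\lambda)}\leq\frac12\|D\|_{(\lambda)}$, so $D=0$. Letting
$n,R\to\infty$, we get $u(t,x)=u'(t,x)$ a.s.\ on $\{t\leq\tau_N'\}$. Finally, let
$N\to\infty$.

\medskip

{\em Step 4. Moments of order $q$.} Let $Y$ be any random variable. On the event
$\{|Y|>\Pi(t,x)\}$ we have $|Y|^q\leq|\rho(t,x)Y|^p$. Hence
\begin{equation}
\label{unweight}
\bE|Y|^q\leq\|\rho(t,x)Y\|_p^p+\bE\,\Pi(t,x)^q\leq\|\rho(t,x)Y\|_p^p+e^{\gamma_2|\cC(t,0)|},
\end{equation}
where $|\cC(t,0)|$ is the volume of the cone, and we used the exponential formula for Poisson
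random measures. It remains to take $Y=u(t,x)$.
\end{proof}

The regularity results of \cite{B23} concern the particular solution built there from truncated
noises. For the sake of comparison, we check that this solution is $u$. This also recovers
Theorem 2.6 of \cite{B23}.

\begin{corollary}
\label{cor}
Let $\eta>0$. Let $L_N$ be obtained from $L$ by deleting the large jumps with
$|Z_i|>N(1+|X_i|^\eta)$, and let $\tau_N'$ be the infimum of their times. The equation driven
by $L_N$ has a unique solution $u_N$ with locally bounded $p$-th moments, and
$u(t,x)=u_N(t,x)$ a.s.\ on $\{t\leq\tau_N'\}$.
\end{corollary}

\begin{proof}
In $\cC(R,0)$, the jumps of $L_N$ are bounded by $M=N(1+R^\eta)$. Inside this cone, the proof
of Lemma \ref{lem-main} therefore applies to $L_N$ with $q=p$, $\rho=1$ and
$\gamma_2=\int_{\{1<|z|\leq M\}}|z|^p\nu(dz)$. Step 1, with $(t,x)$ restricted to $\cC(R,0)$,
gives a unique solution on this cone with bounded $p$-th moments. By uniqueness, these
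solutions are consistent as $R$ increases, and they define $u_N$. On $\{t\leq\tau_N'\}$, the
noises $L$ and $L_N$ coincide before time $t$, so Step 3 applies with $u'=u_N$.
\end{proof}

\section{Path properties of the solution}
\label{sec-path}

Fix $T>0$ and $r<1-d/2$, and write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The space
$H^r=H^r(\bR^d)$ has norm $\|f\|_{H^r}=\|\langle\cdot\rangle^r\widehat f\,\|_{L^2}$, where
$\widehat f$ is the Fourier transform. The space $H^r_{\rm loc}$ consists of the distributions
$f$ such that $\varphi f\in H^r$ for all $\varphi\in C_c^\infty(\bR^d)$, with the seminorms
$\|\varphi f\|_{H^r}$. The inclusion $H^r\subset H^r_{\rm loc}$ is continuous. We will use the
following facts: for $t\geq 0$,
\begin{equation}
\label{FG}
\widehat{G_t}(\xi)=\frac{\sin(t|\xi|)}{|\xi|},\qquad
|\widehat{G_t}(\xi)|\leq\frac{1+t}{\langle\xi\rangle},\qquad
\langle\cdot\rangle^{r-1}\in L^2(\bR^d).
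\end{equation}
They show that
\[
\Psi(s,y)(\xi)=e^{-i\xi\cdot y}\Big(\langle\xi\rangle^{r-1}\cos(s|\xi|),\
\langle\xi\rangle^r\widehat{G_s}(\xi)\Big)
\]
defines a bounded continuous map $\Psi$ from $[0,T]\times\bR^d$ to the Hilbert space
$L^2(\bR^d;\mathbb{C}^2)$. We begin with a deterministic result.

\begin{lemma}
\label{lem-det}
Let $\mu$ be a finite signed measure on $[0,T]\times\bR^d$, and let $V_\mu(t)$ be the integrable
function $x\mapsto\int G_{t-s}(x-y)\mu(ds,dy)$. Then $V_\mu\in C([0,T];H^r)$, and
\[
\|V_\mu(t)\|_{H^r}\leq(2+T)\Big\|\int_{[0,t]\times\bR^d}\Psi\,d\mu\Big\|_{L^2}.
\]
\end{lemma}

\begin{proof}
By Fubini's theorem,
\[
\widehat{V_\mu(t)}(\xi)=\int e^{-i\xi\cdot y}\,\frac{\sin((t-s)_+|\xi|)}{|\xi|}\,\mu(ds,dy).
\]
This is continuous in $t$ and bounded by $C/\langle\xi\rangle$, so $V_\mu$ is continuous in
$H^r$ by dominated convergence. Let $(M_1,M_2)=\int_{[0,t]\times\bR^d}\Psi\,d\mu$. The
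subtraction formula for the sine gives
\[
\langle\xi\rangle^r\,\widehat{V_\mu(t)}(\xi)
=\langle\xi\rangle\widehat{G_t}(\xi)M_1(\xi)-\cos(t|\xi|)M_2(\xi),
\]
and the bound follows from \eqref{FG}.
\end{proof}

\begin{theorem}
\label{path-th}
Let $u$ be the solution given by Theorem \ref{exist-th}, and let $r<1-d/2$. If $d=1$ and $r>0$,
suppose that $u_0\in H^r_{\rm loc}$. Then there is a process $\{U(t)\}_{t\in[0,T]}$ with
continuous paths in $H^r_{\rm loc}$ such that $U(t)=u(t,\cdot)$ a.s.\ for every $t\in[0,T]$.
If $q>0$, then almost surely, $U(t)\in\cS'(\bR^d)$ for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
For $k\in\bZ^d$, let $H_k=\sigma(u)1_{[0,T]\times(k+[0,1)^d)}$. For $t\leq T$, the function
$\cG H_k(t,\cdot)$ vanishes outside the ball $B_k=\{x;|x-k|\leq T+2\}$. So
\[
u=w+\sum_{k\in\bZ^d}\cG H_k,
\]
and the sum is locally finite. By Fubini's theorem, for each $t\leq T$ this identity holds
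a.s.\ for almost all $x$. Thus, for the first claim we can treat each term separately.

\medskip

\underline{The term $w$.} If $r\leq 0$, the continuity of $w$ is enough, since $L^2$ embeds in
$H^r$. If $r>0$, then $d=1$ and
$w(t,\cdot)=\frac12[u_0(\cdot+t)+u_0(\cdot-t)]+G_t*v_0$. On a given bounded set, $w$ does not
change if we multiply $u_0$ and $v_0$ by a test function equal to $1$ on a large interval. So
we may assume that $u_0\in H^r$ and $v_0\in L^1$. The first term is then continuous in $H^r$,
by continuity of translations. For the second, apply Lemma \ref{lem-det} to
$\mu=\delta_0(ds)v_0(y)dy$.

\medskip

\underline{The term $\cG H_k$.} The field $H_k$ vanishes outside $\cC(T+2,k)$, and
$\|\rho(s,y)H_k(s,y)\|_p\leq C$ because $u\in\cX_\lambda$. Here and below, $C$ does not depend
on $k$. Put $\rho_k=\rho(T+2,k)$.

For $\e\in(0,1)$, define $L^\e$ by replacing $\{|z|\leq 1\}$ with $\{\e<|z|\leq 1\}$ in
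\eqref{def-L}. Then $\mu_\e=H_kL^\e$ is a.s.\ a finite signed measure, so $V^\e:=V_{\mu_\e}$ has
continuous paths in $H^r$. Let $\kappa(\e)=(\int_{\{|z|\leq\e\}}|z|^p\nu(dz))^{1/p}$, which
tends to $0$ with $\e$. For $\delta<\e$, we apply Lemma \ref{lem-det} to $\mu_\delta-\mu_\e$,
and then \eqref{small} to $\Psi H_k$ with $A=\{\delta<|z|\leq\e\}$. This gives
\[
\Big\|\rho_k\sup_{t\leq T}\|V^\delta(t)-V^\e(t)\|_{H^r}\Big\|_p\leq C\kappa(\e).
\]
Hence $V^\e$ converges in probability in $C([0,T];H^r)$ to a process $U_k$, whose values are
supported in $B_k$.

To identify the limit, apply \eqref{small} to $G_{t-s}(x-y)H_k(s,y)$ with $A=\{|z|\leq\e\}$:
\[
\big\|\rho_k\big(\cG H_k(t,x)-V^\e(t)(x)\big)\big\|_p\leq C\kappa(\e)
\quad\mbox{for all $t\leq T$, $x\in\bR^d$}.
\]
Integrating over $x\in B_k$, we see that $V^\e(t)\to\cG H_k(t,\cdot)$ in probability in
$L^1(\bR^d)$. So $U_k(t)=\cG H_k(t,\cdot)$ a.s., and $U(t)=w(t,\cdot)+\sum_kU_k(t)$ is the
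required process.

\medskip

\underline{Growth at infinity.} Let $q>0$ and $S_k=\sup_{t\leq T}\|U_k(t)\|_{H^r}$. Inequality
\eqref{main} holds for $L^\e$ with the same constant $K$. Together with Lemma \ref{lem-det} and
Fatou's lemma, it gives $\|\rho_kS_k\|_p\leq C$. By \eqref{unweight}, $\bE S_k^q\leq C$.
Therefore $\sum_k\langle k\rangle^{-d-1}S_k^q<\infty$ a.s., and $S_k$ grows at most
polynomially in $k$. Let $\psi$ be a test function equal to $1$ near $B_0$. For
$\varphi\in\cS(\bR^d)$,
\[
|\langle U_k(t),\varphi\rangle|\leq CS_k\|\psi(\cdot-k)\varphi\|_{H^{-r}}.
\]
For every $n$, the last norm is at most $\langle k\rangle^{-n}$ times a Schwartz seminorm of
$\varphi$. Hence $\sum_kU_k(t)$ is tempered, and so is the bounded function $w(t,\cdot)$.
\end{proof}

\begin{remark}
{\em (i)} In view of Corollary \ref{cor}, Theorem \ref{path-th} contains Theorems 3.2, 3.3 and
3.5 of \cite{B23}. Indeed, for $d=1$ it is assumed there that
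$|\widehat{u_0}(\xi)|\leq c\langle\xi\rangle^{-2}$, which implies that $u_0\in H^1$. We included
the last claim of the theorem because \cite{B23} defines $H^r_{\rm loc}$ as a subspace of
$\cS'$.

{\em (ii)} For $d=2$, the convention $G_0=\delta_0$ is adopted in \cite{B23}, and it leads to
jumps in time and to the restriction $r<-1$. However, \eqref{FG} shows that $G_t\to 0$ in $H^r$
as $t\downarrow 0$. This is why an atom of the noise does not make $t\mapsto u(t,\cdot)$ jump.
Our range $r<1-d/2$ is exactly the one in which $G_t\in H^r$ for $t>0$.
\end{remark}

\appendix

\section{Stochastic integral}
\label{app-int}

A field is {\em predictable} if it is measurable for the product of the predictable
$\sigma$-field on $\Omega\times\bR_+$ with the Borel $\sigma$-field of its other variables.
An adapted field $Y$ which is continuous in probability has a predictable modification. To see
this, take a space-time grid with left-open time intervals, and let $Y_n$ be equal on each cell
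to the value of $Y$ at a corner with the smallest time coordinate (time $0$ is included in the
first interval). Then $Y_n$ is predictable. For a fine enough grid,
$\bP(|Y_n(t,x)-Y(t,x)|>2^{-n})\leq 2^{-n}$ whenever $t,|x|\leq n$. By the Borel--Cantelli lemma,
$\lim_nY_n$, set to $0$ where there is no finite limit, is a modification of $Y$.

Let $H$ be predictable, vanish outside a bounded region of space-time, and satisfy
$\int|H|^pdsdy<\infty$ a.s. All our integrands are of this type, including
$G_{t-s}(x-y)\sigma(u(s,y))$ when $u$ satisfies \eqref{stop}. For such $H$,
\begin{equation}
\label{int}
\int H\,dL=b\int H\,dsdy+\int_{\{|z|\leq 1\}}Hz\,d\wJ+\sum_iH(T_i,X_i)Z_i,
\end{equation}
where the middle term is the usual compensated Poisson integral \cite{JS,PZ07}. Each term is
linear in $H$ and commutes with stopping.

In \cite{B23}, the integral is extended from simple integrands $S$ (linear combinations of
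indicators of predictable sets that are bounded in space-time) by means of the Daniell mean
\[
\|H\|_L=\sup_{|S|\leq|H|}\bE\Big[\Big|\int S\,dL\Big|\wedge 1\Big].
\]
For real $H$ as above, that integral exists and equals \eqref{int}. Indeed, take simple
$S_n\to H$ pointwise with $|S_n|\leq|H|$, and let $D_n=|H-S_n|$. Consider the three terms of
\eqref{int} for a predictable integrand $F$ with $|F|\leq D_n$. The first and the third are
bounded by $|b|\int D_n\,dsdy$ and $\sum_iD_n(T_i,X_i)|Z_i|$, which tend to $0$ a.s. For the
second, we stop when $\int_0^t\int|F|^pdyds$ reaches $\delta$ and use \eqref{max}:
\[
\bP\Big(\Big|\int_{\{|z|\leq 1\}}Fz\,d\wJ\Big|>\e\Big)
\leq\frac{c_p^p\gamma_1\delta}{\e^p}+\bP\Big(\int D_n^p\,dsdy\geq\delta\Big).
\]
So $\int F\,dL\to 0$ in probability as $n\to\infty$, uniformly in $F$. Hence
$\|H-S_n\|_L\to 0$, and $\int S_n\,dL$ converges in probability to \eqref{int}.

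\section{Moment inequalities}

We use one classical inequality. Let $p\in[1,2]$, and let $\Phi(s,y,z)$ be predictable, with
values in a separable Hilbert space and with $\int|\Phi|^pdm<\infty$ a.s. Then the local
martingale $M_t=\int_0^t\int_{\bR^d}\int_{\bR}\Phi\,d\wJ$ satisfies
\begin{equation}
\label{max}
\Big\|\sup_{t\geq 0}|M_t|\Big\|_p\leq c_p\Big(\bE\int|\Phi|^p\,dm\Big)^{1/p},
\end{equation}
where $c_p$ depends only on $p$. Indeed, the Burkholder--Davis--Gundy inequality for local
martingales in a Hilbert space \cite{MR16} states that
$\bE\sup_t|M_t|^p\leq c_p^p\,\bE[M]_\infty^{p/2}$ for $p\geq 1$. Since $p\leq 2$, we have
$[M]_\infty^{p/2}=(\int|\Phi|^2dJ)^{p/2}\leq\int|\Phi|^pdJ$, and the last integral has
expectation $\bE\int|\Phi|^pdm$.

\begin{thebibliography}{99}

\bibitem{B23} Balan, R.M. (2023). Stochastic wave equation with L\'evy white noise.
{\em ALEA Lat. Am. J. Probab. Math. Stat.} {\bf 20}, 463--496. Theorem numbers refer to
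arXiv:2111.14242, version of March 2023.

\bibitem{BJ24} Balan, R.M. and Jim\'enez, J.J. (2024). Series expansions for SPDEs with
symmetric $\alpha$-stable L\'evy noise. arXiv:2409.12286.

\bibitem{bielecki} Bielecki, A. (1956). Une remarque sur la m\'ethode de
Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires.
{\em Bull. Acad. Polon. Sci. Cl. III} {\bf 4}, 261--264.

\bibitem{BNZ} Bola\~nos Guerrero, R., Nualart, D. and Zheng, G. (2021). Averaging 2d stochastic
wave equation. {\em Electron. J. Probab.} {\bf 26}.

\bibitem{chong17} Chong, C. (2017). Stochastic PDEs with heavy-tailed noise.
{\em Stoch. Proc. Appl.} {\bf 127}, 2262--2280.

\bibitem{CDH19} Chong, C., Dalang, R.C. and Humeau, T. (2019). Path properties of the solution
to the stochastic heat equation with L\'evy noise. {\em Stoch. PDE: Anal. Comp.} {\bf 7},
123--168.

\bibitem{dalang99} Dalang, R.C. (1999). Extending martingale measure stochastic integral with
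applications to spatially homogeneous s.p.d.e.'s. {\em Electron. J. Probab.} {\bf 4}, no. 6.

\bibitem{DQ11} Dalang, R.C. and Quer-Sardanyons, L. (2011). Stochastic integrals for spde's: a
comparison. {\em Expo. Math.} {\bf 29}, 67--109.

\bibitem{EH97} El Karoui, N. and Huang, S.-J. (1997). A general result of existence and
uniqueness of backward stochastic differential equations. In: {\em Backward Stochastic
Differential Equations}, Pitman Res. Notes Math. Ser. {\bf 364}, 27--36.

\bibitem{HS01} Hausenblas, E. and Seidler, J. (2001). A note on maximal inequality for
stochastic convolutions. {\em Czechoslovak Math. J.} {\bf 51}, 785--790.

\bibitem{JS} Jacod, J. and Shiryaev, A.N. (2003). {\em Limit Theorems for Stochastic
Processes}, second edition. Springer.

\bibitem{J24} Jim\'enez, J.J. (2024). Stochastic wave equation with heavy-tailed noise:
Uniqueness of solutions and past light-cone property. {\em Stoch. Proc. Appl.} {\bf 178}.
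arXiv:2310.05907.

\bibitem{MR16} Marinelli, C. and R\"ockner, M. (2016). On the maximal inequalities of
Burkholder, Davis and Gundy. {\em Expo. Math.} {\bf 34}, 1--26.

\bibitem{PZ07} Peszat, S. and Zabczyk, J. (2007). {\em Stochastic Partial Differential
Equations with L\'evy Noise}. Cambridge University Press.

\bibitem{bie98} Saint Loubert Bi\'e, E. (1998). \'Etude d'une EDPS conduite par un bruit
poissonnien. {\em Probab. Theory Related Fields} {\bf 111}, 287--321.

\bibitem{walsh86} Walsh, J.B. (1986). An introduction to stochastic partial differential
equations. {\em Lecture Notes in Math.} {\bf 1180}, 265--439. Springer.

\end{thebibliography}

\end{document}
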